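\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Ah}{{\mathcal A}}
\newcommand{\Gh}{{\mathcal G}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\oU}{\overline{U}}
\newcommand{\spec}{\mathrm{spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hfill$\Box$\medskip}

\begin{document}
\title{Invariant functions on $p$-divisible groups and the $p$-adic exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with uniformizer $\pi$ and perfect residue field, and let $G = (G_{\nu})$ be a $p$-divisible group over $R$. We write $C$ for a completed algebraic closure of the fraction field of $R$, $\eo$ for the valuation ring of $C$, and $\eo_n = \eo / \pi^n \eo$. Fix a primitive $p$-th root of unity $\zeta \in \eo$.

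A function on $G_{\nu} \otimes \eo_n$ which is fixed by all translations from $G_{\nu} (\eo)$ need not be constant. This note gives a short elementary proof that it is nearly so.

\begin{theorem}
\label{t1}
For every $p$-divisible group $G$ over $R$ and all $\nu , n \ge 1$, the cokernel of
\[
\eo_n \hookrightarrow \Gamma (G_{\nu} \otimes \eo_n , \Oh)^{G_{\nu} (\eo)}
\]
is killed by $\zeta - 1$, and in particular by $p$.
\end{theorem}

Deninger \cite[Theorem 1]{D} proved that this cokernel is killed by some power $p^t$, depending on $G$ but not on $\nu$ or $n$, under two assumptions: the dual group $G'$ has dimension at most one, and its connected-\'etale sequence splits over $\eo$. He dualizes, separates the \'etale and connected cases, and passes to the limit over $\nu$ to reach a question about ideals of bounded analytic functions. This is answered with results of Tate \cite{T} and van~der~Put's $p$-adic Corona theorem \cite{P}. Recently Nikzad and Deninger \cite{ND} removed the assumption on the dimension. They keep the splitting assumption and the reductions of \cite{D}, and deduce the required statement on ideals from Bartenwerfer's Corona theorem in several variables \cite{B}.

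Theorem \ref{t1} says that neither assumption is needed and that $t = 1$ always works. Its proof takes place on a single finite flat group scheme and uses no Corona theorem, $p$-adic Hodge theory or duality. We exponentiate a generic linear combination of almost invariant functions. The group law gives a functional equation for the resulting power series, which is quadratic on one side and linear on the other. This forces the coefficients to be integral.

The last step is modelled on two familiar arguments: the proof of Gauss's lemma by reduction, and the proof that a group-like element $h$ is integral by comparing denominators in $h (xy) = h (x) h (y)$. Beyond basic algebra we use only that finite group schemes in characteristic zero are \'etale, that finitely generated torsion-free modules over a valuation ring are free, and the estimate
\begin{equation}
\label{eq:1}
|m!| \ge \rho^m \quad \mbox{for} \; m \ge 0 \; , \quad \mbox{where} \; \rho = |p|^{1 / (p-1)} = |\zeta - 1| \; .
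\end{equation}

\section{An example and two variants of the theorem}
\label{sec:2}

The multiplicative group, treated by direct computation in \cite[\S\,2]{D}, shows that the factor $\zeta - 1$ is optimal.

\medskip

\noindent {\bf Example} Let $G_{\nu} = \mu_{p^{\nu}}$ with coordinate $X$, and let $n$ be so large that $\zeta - 1$ divides $\pi^n$. Translations multiply $f = \pi^n (\zeta - 1)^{-1} X^{p^{\nu - 1}}$ by $p$-th roots of unity, so $f$ is invariant modulo $\pi^n$. For $a \in \eo$, the function $af$ is constant modulo $\pi^n$ only if $\zeta - 1$ divides $a$.

\medskip

From now on $\Gh = \spec \Ah$ is any finite flat group scheme over $\eo$, not necessarily commutative. Put $P = \Gh (\eo) = \Gh (C)$, written multiplicatively. As $\Gh \otimes C$ is \'etale, $\Ah_C = \Ah \otimes_{\eo} C$ is the algebra of all $C$-valued functions on the finite group $P$. We thus regard the elements of $\Ah$ as functions of $x \in P$, and those of $\Ah \otimes \Ah = \Ah \otimes_{\eo} \Ah$ as functions of $(x,y) \in P \times P$. Comultiplication sends $f$ to $f (xy)$, and translation by $\sigma \in P$ sends $f$ to $f_{\sigma} (x) = f (\sigma x)$.

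\begin{theorem}
\label{t2}
If $f \in \Ah_C$ satisfies $f_{\sigma} - f \in \Ah$ for all $\sigma \in P$, then
\[
(\zeta - 1) (f - f (1)) \in \Ah \; .
\]
\end{theorem}

To deduce theorem \ref{t1}, take $\Gh = G_{\nu} \otimes \eo$ and lift an invariant element of $\Ah / \pi^n \Ah$ to $f \in \Ah$. Theorem \ref{t2} applies to $\pi^{-n} f$ and shows that $(\zeta - 1) f$ is congruent modulo $\pi^n \Ah$ to the constant $(\zeta - 1) f (1) \in \eo$, as required.

There is also a dual variant, which is not needed for theorem \ref{t1}. For commutative $\Gh$, let $\Ah' = \Hom_{\eo} (\Ah , \eo)$ be the Hopf algebra of the Cartier dual. Its augmentation ideal $I$ consists of the linear forms vanishing on constants. Its group-like elements are the $\sigma \in P$, and $(\sigma \lambda) (f) = \lambda (f_{\sigma})$ for $\lambda \in \Ah'$. Let $J \subset I$ be the ideal generated by all $\sigma - 1$.

\begin{cor}
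\label{t3}
We have $(\zeta - 1) I \subset J$.
\end{cor}

\begin{proof}
Suppose that $\lambda \in I$ and $(\zeta - 1) \lambda \notin J$. The $\eo$-module $J$ is finite free. Extend a basis of it to a $C$-basis of $\Ah' \otimes C$. A suitable multiple of one of the dual basis vectors is then an $f \in \Ah_C$ with $J (f) \subset \eo$ and $(\zeta - 1) \lambda (f) \notin \eo$. The first condition says that $f_{\sigma} - f \in \Ah$ for all $\sigma$. Since $\lambda (f) = \lambda (f - f (1))$, the second contradicts theorem \ref{t2}.
\end{proof}

The cokernel of the map from $\eo_n$ to the coinvariants $(\Ah' \otimes \eo_n)_P$ is $(I / J) \otimes \eo_n$. Hence \cite[Theorem 3]{D} also holds for all $p$-divisible groups, with $t = 1$. Moreover $\zeta - 1$ kills $I / (J + I^2)$, the cokernel of the Hodge--Tate map $P \otimes_{\mathbb Z} \eo \to I / I^2$. This recovers a bound of Fargues \cite{F}.

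\section{The proof I (almost invariant functions)}
\label{sec:3}

We turn to theorem \ref{t2}. Choose an $\eo$-basis $e_1 , \ldots , e_N$ of $\Ah$. For $f \in \Ah_C$ let $\| f \|$ be the largest absolute value of its coordinates in this basis, so that $\Ah$ is the unit ball. Fix $c \in C$ with $0 < |c| < \rho$ and consider the $\eo$-module
\[
M = \{ f \in \Ah_C \mid f (1) = 0 \; \mbox{and} \; f_{\sigma} - f \in c \Ah \; \mbox{for all} \; \sigma \in P \} \; .
\]

\begin{claim}
\label{t4}
$M$ is contained in $\Ah$.
\end{claim}

The claim implies theorem \ref{t2}. Indeed, for $f$ as in the theorem, $c (f - f (1))$ lies in $M$ and therefore $|c| \, \| f - f (1) \| \le 1$. Since $|C^*|$ is dense in the positive reals, we may let $|c|$ tend to $\rho = |\zeta - 1|$.

We need three simple properties of $M$.

\begin{lemma}
\label{t5}
\begin{enumerate}
\item[a)] The functions in $M$ take their values in $c \eo$.
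\item[b)] $M$ is a finitely generated $\eo$-module.
\item[c)] For $f \in M$ we have $f (xy) - f (y) = \sum_k g_k (x) e_k (y)$ with all $g_k \in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $f (\sigma) = (f_{\sigma} - f) (1) \in c \eo$.

b) The $C$-linear map $f \mapsto (f_{\sigma} - f)_{\sigma \in P}$ is injective on the space of functions with $f (1) = 0$. Let $V$ be the image of this space and set $L = \bigoplus_{\sigma \in P} c \Ah$, so that $M \cong V \cap L$. The module $L / (V \cap L)$ is finitely generated and torsion-free, hence free. Thus $V \cap L$ is a direct summand of the finitely generated module $L$.

c) There are unique $g_k \in \Ah_C$ for which the formula holds. Setting $x = 1$ gives $g_k (1) = 0$. Comultiplication maps $c \Ah$ into $c (\Ah \otimes \Ah)$, and hence
\[
\sum_k \big( g_k (\sigma x) - g_k (x) \big) e_k (y) = (f_{\sigma} - f) (xy) \in c (\Ah \otimes \Ah) = \bigoplus_k c \Ah \otimes e_k \; .
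\]
Comparing coefficients of $e_k$ we get $(g_k)_{\sigma} - g_k \in c \Ah$.
\end{proof}

\section{The proof II (the $p$-adic exponential)}
\label{sec:4}

\begin{proof} {\bf of claim \ref{t4}.}
Let $f_1 , \ldots , f_r$ generate $M$. With variables $T = (T_1 , \ldots , T_r)$ and multi-indices $\alpha$, form the formal power series
\[
E (x,T) = \exp \Big( \sum_i f_i (x) T_i \Big) = \sum_{\alpha} \frac{f_1 (x)^{\alpha_1} \cdots f_r (x)^{\alpha_r}}{\alpha_1 ! \cdots \alpha_r !} \, T^{\alpha} \in \Ah_C [[T]] \; .
\]
Its linear coefficients are the $f_i$, so it suffices to show that $E \in \Ah [[T]]$.

By lemma \ref{t5} a) and \eqref{eq:1}, the values of a coefficient of total degree $m$ have absolute value at most $(|c| / \rho)^m$. The coordinates of a function are fixed linear combinations of its finitely many values. Hence the norms of the coefficients tend to zero and attain a maximum. This maximum is at least $1$ because the constant coefficient is $1$. So there is a non-zero $b \in \eo$ such that
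\[
U = bE \; \mbox{lies in} \; \Ah [[T]] \; \mbox{and has non-zero reduction} \; \oU \in (\Ah / \emm \Ah) [[T]] \; ,
\]
where $\emm$ is the maximal ideal of $\eo$. We show that $b$ is a unit.

By lemma \ref{t5} c) there are $a_{ij} \in \Ah$ with
\[
f_i (xy) - f_i (y) = \sum_j f_j (x) a_{ij} (y) \; .
\]
Put $T'_j = \sum_i a_{ij} (y) T_i$. Multiplying by $T_i$, summing over $i$ and exponentiating, we obtain $E (xy , T) E (y , -T) = E (x , T')$, that is,
\begin{equation}
\label{eq:2}
U (xy , T) \, U (y , -T) = b \, U (x , T') \; .
\end{equation}
All three series in \eqref{eq:2} lie in $(\Ah \otimes \Ah) [[T]]$, the last one because the $a_{ij}$ lie in $\Ah$.

Suppose that $b \in \emm$. Then the left side of \eqref{eq:2} reduces to zero modulo $\emm$. Pulling back along the automorphism $(x,y) \mapsto (x y^{-1} , y)$ of the $\eo$-scheme $\Gh \times \Gh$, we find
\begin{equation}
\label{eq:3}
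\oU (x , T) \, \oU (y , -T) = 0 \; .
\end{equation}
Write $\oU = \sum_k u_k (T) e_k$ with $u_k \in (\eo / \emm) [[T]]$. The coefficient of $e_k \otimes e_k$ in \eqref{eq:3} gives $u_k (T) u_k (-T) = 0$. A power series ring over a field is a domain, so every $u_k$ vanishes, contradicting $\oU \neq 0$.

Thus $b$ is a unit and $E \in \Ah [[T]]$. This proves claim \ref{t4}, and with it theorems \ref{t2} and \ref{t1}.
\end{proof}

\end{document}
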